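\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{conj}{G\'orniewicz's Conjecture}
\newtheorem*{thA}{Theorem 4.2}
\newtheorem*{thB}{Theorem 5.1}
\newtheorem*{thC}{Theorem 5.2}
\newtheorem*{thD}{Theorem 5.3}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}
\numberwithin{equation}{section}

\begin{document}

\title[Fixed points of Borsuk continuous mappings]
{Fixed points of Borsuk continuous mappings with connected values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1946 Eilenberg and Montgomery extended Brouwer's fixed point theorem to
multivalued mappings with acyclic values. G\'orniewicz conjectured that
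connected values suffice if the mapping is continuous in Borsuk's metric of
continuity. We disprove this in every dimension $n\ge3$. We also show that
the $n$-ball admits a counterexample whose values are points or round
$k$-spheres exactly when $\R^n$ contains a closed $(k+1)$-dimensional
submanifold of odd Euler characteristic. For arbitrarily embedded
$k$-spheres we settle the question when $n\le k+3$, when $k\le6$, and when
$n\le10$.
\end{abstract}

\maketitle

\section{Introduction}

In 1946 S.~Eilenberg and D.~Montgomery \cite{EM} showed that an upper
semicontinuous multivalued mapping of the ball $B^n$ to itself has a fixed
point if its values are compact and acyclic. Acyclicity cannot be weakened
to connectedness, even for mappings of the disk which are continuous in the
Hausdorff metric \cite{O}. The Hausdorff metric, however, ignores the
topology of the values. K.~Borsuk \cite{Bo} introduced a finer one, the
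metric of continuity, in which two compacta are close when each can be
mapped into the other by a small displacement. Mappings continuous in this
metric are called Borsuk continuous.

J.~Jezierski \cite{J} found a Borsuk continuous mapping of the disk with
finite values and no fixed point. For connected values there is no such
example in the plane (see \cite{G} and Remark~\ref{plane}). This led
L.~G\'orniewicz to the following statement (see \cite{M1,M2,M4}).

\begin{conj}
Every Borsuk continuous mapping $F\colon B^n\to B^n$ with compact connected
values has a fixed point.
\end{conj}

To our knowledge the conjecture was undecided in every dimension $n\ge3$.
We show that it is false in all of them.

\begin{thA}
For every $n\ge3$ there is a Borsuk continuous mapping $F\colon B^n\to B^n$
without fixed points, each value of which is a wedge of one, two or three
circles.
\end{thA}

Much of the work on the conjecture concerns mappings whose values are points
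or topological $k$-spheres. The case $k=n-1$ belongs to the theory of
spheric mappings \cite{D,G}. D.~Miklaszewski proved the conjecture for knots
in $B^3$ \cite{M1}, and for $k=n-2$, $n=3,4,5$ \cite{M2}. He extended the
latter result in \cite{M3} by means of Stiefel--Whitney classes; his
monograph \cite{M4} gives an account of the subject. In \cite{M2} he showed
that his homological method breaks down at $(k,n)=(1,4)$, and left that case
open. It turns out that the conjecture itself fails there, because the
projective plane embeds in $\R^4$.

\begin{thB}
For $1\le k<n$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] there is a Borsuk continuous mapping $F\colon B^n\to B^n$ without
fixed points, each value of which is a point or a round $k$-sphere;
\item[(b)] $\R^n$ contains a closed smooth $(k+1)$-dimensional submanifold
of odd Euler characteristic.
\end{itemize}
\end{thB}

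Our positive result allows knotted and wild spheres, and even values which
are not locally connected. Denote by $\mu(j)$ the least number of terms in a
representation of $j$ as a sum of numbers of the form $2^i-1$.

\begin{thC}
Let $1\le k<n$, and let $F\colon B^n\to B^n$ be a Borsuk continuous mapping,
each value of which is a point or a cohomology $k$-sphere. Then $F$ has a
fixed point in each of the following cases:
\begin{itemize}
\item[(a)] $k$ is even;
\item[(b)] $k$ is odd and $n\le k+1+\mu\bigl(\frac{k+1}2\bigr)$;
\item[(c)] $n\le k+3$ and $(k,n)\ne(1,4)$.
\end{itemize}
\end{thC}

This contains the results on $(n-2)$-spheres quoted above. The idea of
applying Stiefel--Whitney classes to the family of values is Miklaszewski's.
Case (a) follows from the Gysin sequence when the spheres form a bundle; it
is included because the same computation proves it in general. The two
theorems give a complete answer in low dimensions.

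\begin{thD}
Let $1\le k<n$, and suppose that $k\le6$ or $n\le10$. A Borsuk continuous
mapping $F\colon B^n\to B^n$ without fixed points, whose values are points
or topological $k$-spheres, exists if and only if
\[ k=1,\ n\ge4,\qquad\text{or}\qquad k=3,\ n\ge7,
   \qquad\text{or}\qquad k=5,\ n\ge9 . \]
\end{thD}

We now fix the terminology. A multivalued mapping has non-empty compact
values, and $x$ is its {\it fixed point} if $x\in F(x)$. The word ``map''
means a continuous single-valued map. For non-empty compacta
$A,A'\subset\R^n$, the {\it distance of continuity} $\rho_c(A,A')$ is the
infimum of those $\varepsilon$ for which there are maps $A\to A'$ and
$A'\to A$ moving every point by less than $\varepsilon$. It is not smaller
than the Hausdorff distance. A mapping is {\it Borsuk continuous} if it is
continuous with respect to $\rho_c$.

A {\it cohomology $k$-sphere} is a compactum with the integral \v Cech
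cohomology of $S^k$. For $c\in\R^n$, $r\ge0$ and a $(k+1)$-dimensional
linear subspace $V\subset\R^n$ put
\[ S(c,r,V)=\{c+v\mid v\in V,\ |v|=r\}. \]
This is a {\it round $k$-sphere} if $r>0$ and a point if $r=0$. It depends
$\rho_c$-continuously on $(c,r,V)$, since nearby subspaces differ by a small
rotation.

A Borsuk continuous mapping $\R^n\to\R^n$ with bounded range takes a large
ball to itself, so it is enough to construct our examples on $\R^n$.
Conversely, we extend any Borsuk continuous mapping $F$ of the unit ball to
$\R^n$ by
\begin{equation}\label{ext}
 F(x)=\max\{2-|x|,0\}\cdot F(x/|x|),\qquad |x|\ge1 .
\end{equation}
The extension is Borsuk continuous and has no new fixed points. Its values
lie in $B^n$, and each of them is a point or is homothetic to an old value.

Manifolds are smooth. Cohomology has coefficients $\Z/2$ unless others are
shown, and $H^*_c$ is cohomology with compact supports. We use the standard
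properties of characteristic classes \cite{MS} without further reference.

\section{Submanifolds of odd Euler characteristic}

\begin{pro}\label{examples}
There are closed submanifolds of odd Euler characteristic of dimension $2$
in $\R^4$, of dimension $4$ in $\R^7$, and of dimension $2j$ in $\R^{3j}$
for every $j\ge3$.
\end{pro}

\begin{proof}
The first example is $\R P^2$. Suppose that a closed manifold $P$ lies in
$\R^n$, $n\ge4$. Take an immersion $f\colon\R P^2\to\R^3$ and an embedding
$e\colon\R P^2\to\R^n$. For $\delta>0$ the formula
$(a,p)\mapsto(f(a),e(a)+\delta p)$ defines an immersion of $\R P^2\times P$
in $\R^{n+3}$. The pairs $a\ne a'$ with $f(a)=f(a')$ form a compact set, so
this immersion is injective for small $\delta$. It therefore remains to find
a $6$-dimensional example in $\R^9$.

Let $Q$ be the connected sum of six copies of $\mathbb CP^2$ and one copy of
$\overline{\mathbb CP}{}^2$. It has signature $5$ and Euler characteristic
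$9$. Embed $Q$ in $\R^9$. The normal bundle $\nu$ has $w_2(\nu)=w_2(Q)$ and,
by the signature theorem, $p_1(\nu)=-15$. Let $L$ be the complex line bundle
with $c_1(L)=(1,1,1,1,1,1,3)$ in the standard basis of $H^2(Q;\Z)$. Then
$c_1(L)$ reduces to $w_2(Q)$, and $c_1(L)^2=-3$.

The bundle $\Sigma$ of traceless symmetric endomorphisms of the real
$3$-plane bundle $L\oplus\R$ is isomorphic to
$\R\oplus L\oplus L^{\otimes2}$. Hence $w_2(\Sigma)=w_2(Q)$ and
$p_1(\Sigma)=5c_1(L)^2=-15$. Oriented $5$-plane bundles over a closed simply
connected $4$-manifold are determined by $w_2$ and $p_1$ \cite{DW}. Thus
$\Sigma\cong\nu$, and the total space of $\Sigma$ embeds in $\R^9$. Sending
a line to the traceless part of the orthogonal projection onto it embeds the
real projectivization of $L\oplus\R$ in $\Sigma$. This projectivization is
an $\R P^2$-bundle over $Q$, and its Euler characteristic is $9$.
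\end{proof}

We show next that in codimension two there are no further examples beyond
surfaces in $\R^4$.

\begin{lem}\label{numbers}
Let $Y$ be a closed stably parallelizable manifold of dimension
$d\equiv3\pmod4$, and let $x,y\in H^1(Y)$. Then the numbers
$f_i=\langle x^iy^{d-i},[Y]\rangle$, $1\le i\le d-1$, are all equal.
\end{lem}

\begin{proof}
The Wu classes of $Y$ vanish, so $\Sq^1$ and $\Sq^2$ are zero as operations
into $H^d(Y)$. Applying $\Sq^1$ to $x^iy^{d-1-i}$ with $i$ odd gives
$f_i=f_{i+1}$. So the numbers agree within each of the pairs
$(f_1,f_2),(f_3,f_4),\dots,(f_{d-2},f_{d-1})$.

Let $i+j=d-2$ and $i\equiv2$ or $3\pmod4$. Then $\binom i2$ and $\binom j2$
are odd and $ij$ is even, so applying $\Sq^2$ to $x^iy^j$ gives
$f_i=f_{i+2}$. These equalities connect each pair with the next one.
\end{proof}

\begin{pro}\label{codim2}
Let $P\subset\R^n$ be a closed submanifold of dimension $m\ge1$ with odd
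Euler characteristic. If $n\le m+2$, then $m=2$ and $n=4$.
\end{pro}

\begin{proof}
We may assume that $P$ is connected. Closed manifolds of odd dimension and
boundaries have even Euler characteristic. Hence $m$ is even and $n=m+2$.

Let $\nu$ be the normal bundle and $a=w_1(\nu)$. Since $P$ is embedded,
$w_2(\nu)=0$. Therefore $w(P)=(1+a)^{-1}$, and
\begin{equation}\label{am}
 \langle a^m,[P]\rangle=1 .
\end{equation}
The second Wu class $w_2(P)+w_1(P)^2$ vanishes, so
$0=\Sq^2a^{m-2}=\binom{m-2}2a^m$. It follows that $m\equiv2\pmod4$.

Let $N$ be a closed tubular neighborhood of $P$. Put $Y=\partial N$ and
$C=S^n\setminus\Int N$. The Thom class in $H^2(N,Y)=H^2(S^n,C)$ is the
coboundary of a class in $H^1(C)$. Let $x\in H^1(Y)$ be the restriction of
that class. It is non-zero on each fiber of the circle bundle $Y\to P$, and
\[ \langle xz,[Y]\rangle=\langle z,[P]\rangle\quad\text{for }z\in H^m(P). \]
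The double cover of $Y$ defined by $x$ is thus the circle bundle of a
$2$-plane bundle $\lambda$ over $P$, with $w_1(\lambda)=a$. The manifold $Y$
is the projectivization of $\lambda$, and $x$ is the tautological class.
Hence $x^2+ax+w_2(\lambda)=0$. With $y=x+a$ we have $a=x+y$ and
$w_2(\lambda)=xy$ in $H^*(Y)$.

Apply Lemma~\ref{numbers} to the hypersurface $Y$, with $d=m+1$, and let $f$
be the common value of $f_1,\dots,f_m$. The number
$\langle x^{m+1},[Y]\rangle$ is zero, because $Y=\partial C$ and $x$ extends
over $C$. By \eqref{am},
\[ 1=\langle x(x+y)^m,[Y]\rangle
    =\sum_{i=0}^{m-1}\binom mi f_{i+1}=(2^m-1)f=f . \]
Consequently
\begin{equation}\label{wh}
 \langle w_2(\lambda)^{m/2},[P]\rangle=f_{m/2+1}=1 .
\end{equation}

Suppose that $m\ge6$. Let $\mathcal O$ be the local system of integers
twisted by $a$. It is the orientation system of $\nu$, of $\lambda$ and of
$P$. The Euler classes in $H^2(P;\mathcal O)$ satisfy $e(\nu)=2e(\lambda)$,
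since the circle bundles are related by a fiberwise map of degree two. The
square of the twisted Thom class of $\nu$ lies in
$H^4(N,Y;\Z)=H^4(S^n,C;\Z)$. Its restriction to $P$ factors through
$H^4(S^n;\Z)=0$, so $e(\nu)^2=0$. Thus $e(\lambda)^{m/2}$ has finite order.
As $m/2$ is odd, this class lies in $H^m(P;\mathcal O)\cong\Z$, and so it is
zero. But its reduction modulo $2$ is non-zero by \eqref{wh}. Hence $m=2$.
\end{proof}

For $m=2$, formula \eqref{wh} is a case of Whitney's congruence
$e(\nu)\equiv2\chi(P)\pmod4$; see \cite{W}.

\section{Characteristic classes of multivalued mappings}\label{classes}

Throughout this section $1\le k<n$, and $F\colon B^n\to B^n$ is a Borsuk
continuous mapping without fixed points whose values are points or
cohomology $k$-spheres. We extend $F$ by \eqref{ext} and put
\[ m=k+1,\qquad q=n-m . \]
Let $U$ be the set of those $x$ for which $F(x)$ is not a point. It is open
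and lies in the ball of radius $2$. Let $D$ be the closed ball of radius $3$
centered at the origin, and put
\[ \Gamma=\{(x,y)\mid x\in U,\ y\in F(x)\},\qquad
   \Omega=(U\times D)\setminus\Gamma . \]
Then $\Omega$ is an oriented $2n$-manifold with boundary
$\partial\Omega=U\times\partial D$. Its part over an open set $W\subset U$
is denoted by $\Omega_W$. We do not assume that $\Gamma$ or $\Omega$ fibers
over $U$. Nevertheless both have Thom classes.

\begin{lem}\label{thom}
The following statements hold.
\begin{itemize}
\item[(a)] $\check H^*(U\times D,\Gamma)$ is a free $H^*(U)$-module on one
class $u$ of degree $m$. For every open $W\subset U$, multiplication by $u$
is an isomorphism $H^*_c(W)\to H_c^{*+m}(\Omega_W)$.
\item[(b)] $H^*(\Omega,\partial\Omega)$ is a free $H^*(U)$-module on one
class $u'$ of degree $q$, which generates $H^q(\Omega_W,\partial\Omega_W)$
for every open ball $W\subset U$. There is a local system $\mathcal O$ of
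infinite cyclic groups on $U$ such that $u'$ is the reduction of a class in
$H^q(\Omega,\partial\Omega;\mathcal O)$.
\end{itemize}
\end{lem}

\begin{proof}
The projection $U\times D\to U$ is proper and $\Gamma$ is closed. So the
Leray sheaves of the pair $(U\times D,\Gamma)$ have stalks
$\check H^j(D,F(x);\Z)$. These are infinite cyclic for $j=m$ and zero
otherwise.

We check that the $m$-th sheaf is locally constant. For $x_0\in U$ choose an
open neighborhood $O$ of $F(x_0)$ in $D$ and a class $\alpha\in H^k(O;\Z)$
which restricts to a generator on $F(x_0)$. If $x$ is close to $x_0$, then
$F(x)\subset O$. By Borsuk continuity there is also a map
$f\colon F(x_0)\to F(x)$ which is homotopic in $O$ to the inclusion. Then
$f^*(\alpha|_{F(x)})$ is a generator, and hence so is $\alpha|_{F(x)}$. Thus
$\delta\alpha$ generates all stalks near $x_0$.

With coefficients $\Z/2$ the same argument shows that the only non-zero
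Leray sheaf is the constant sheaf $\Z/2$ in degree $m$. The Leray spectral
sequences with closed and with compact supports have a single row, and (a)
follows.

Let $W\subset U$ be an open ball. The integral spectral sequence shows that
$H^j_c(\Omega_W;\Z)$ is infinite cyclic for $j=n+m$ and zero otherwise, and
that inclusions of balls induce isomorphisms. By Lefschetz duality the same
holds for $H_j(\Omega_W,\partial\Omega_W;\Z)$, with $q$ in place of $n+m$.
By universal coefficients it holds for $H^j(\Omega_W,\partial\Omega_W;\Z)$
as well. So the only non-zero integral Leray sheaf of
$(\Omega,\partial\Omega)\to U$ is a local system $\mathcal O$ of infinite
cyclic groups, in degree $q$. The spectral sequence now gives
\[ H^q(\Omega,\partial\Omega;\mathcal O)
   =H^0(U;\mathcal O\otimes\mathcal O)=H^0(U;\Z). \]
Let $u'$ be the reduction of the class corresponding to $1$. It generates
the only non-zero Leray sheaf modulo $2$, which proves (b).
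\end{proof}

Let $\Sq$ be the total Steenrod square. Define $w=\sum w_i$ and
$\bar w=\sum\bar w_i$ in $H^*(U)$ by
\[ \Sq u=wu,\qquad \Sq u'=\bar wu' . \]
Let $\omega\in H^n(U\times D,U\times\partial D)$ be the pullback of the
generator of $H^n(D,\partial D)$.

\begin{lem}\label{product}
We have $w\bar w=1$, and the restriction of $\omega$ to
$(\Omega,\partial\Omega)$ equals $w_mu'$.
\end{lem}

\begin{proof}
A class $z\in\check H^*(U\times D,\Gamma)$ is represented in
$H^*(U\times D,O)$ for some open neighborhood $O$ of $\Gamma$. Its cup
product with $z'\in H^*(\Omega,\partial\Omega)$ lies in
\[ H^*(\Omega,(O\setminus\Gamma)\cup\partial\Omega)
   \cong H^*(U\times D,O\cup\partial\Omega). \]
Denote the image of this product in $H^*(U\times D,U\times\partial D)$ by
$z*z'$. This pairing is $H^*(U)$-bilinear and satisfies the Cartan formula.

Let $W\subset U$ be an open ball and let $\alpha$ generate $H^n_c(W)$. By
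Lemma~\ref{thom}, $\alpha u$ and $u'$ generate $H_c^{n+m}(\Omega_W)$ and
$H^q(\Omega_W,\partial\Omega_W)$. These spaces are dual under the cup
product, so $\alpha(u*u')$ evaluates to $1$ on $W\times D$. Hence
$u*u'=\omega$ over every such ball, and therefore over $U$. Now
$\omega=\Sq\omega=w\bar w\omega$, which gives $w\bar w=1$.

Let $e\in H^m(U)=H^m(U\times D)$ be the image of $u$. Then
$w_mu=\Sq^mu=u^2=eu$, so $e=w_m$. Finally, the restriction of $u*u'$ to
$(\Omega,\partial\Omega)$ is $eu'$.
\end{proof}

For $z\in H^*_c(U)$ let $\langle z\rangle$ be the value of its component of
degree $n$ on the fundamental class of $U$. Extension by zero
$H_c^*(U)\to\widetilde H^*(S^n)$ commutes with $\Sq$, so
\begin{equation}\label{wu}
 \langle\Sq z\rangle=\langle z\rangle .
\end{equation}
The absence of fixed points is used in the next step.

\begin{pro}\label{t}
There is a class $t\in H^q_c(U)$ such that
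\[ \Sq t=\bar wt\qquad\text{and}\qquad\langle w_mt\rangle=1 . \]
It is the reduction of a class in $H^q_c(U;\mathcal O)$.
\end{pro}

\begin{proof}
For $x\in\R^n$ let $b(x)$ be the point of the convex hull $\conv F(x)$
nearest to $x$, and put $g(x)=x-b(x)$. The map $g$ is continuous, and
$g(x)=x$ for $|x|\ge2$. Its zero set $Z$ is compact, and $Z\subset U$
because $F$ has no fixed points.

For $x\in U\setminus Z$ the ray $x+\theta g(x)$, $\theta\ge0$, misses
$\conv F(x)$. It meets $\partial D$ at a single parameter $\ell(x)>0$, which
depends continuously on $x$. Choose a map $\varphi\colon U\to[0,1]$ which is
$0$ near $Z$ and $1$ outside a compact set $K\subset U$. Put
\[ s(x)=x+\varphi(x)\ell(x)g(x), \]
with $s(x)=x$ near $Z$. Then $s(x)\notin F(x)$ for all $x\in U$. So
$x\mapsto(x,s(x))$ is a map $(U,U\setminus K)\to(\Omega,\partial\Omega)$.
Let $t$ be the pullback of $u'$ under this map. Then $\Sq t=\bar wt$, and
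$t$ has a twisted integral lift by Lemma~\ref{thom}(b).

By Lemma~\ref{product}, $w_mt$ is the pullback of the generator of
$H^n(\R^n,\R^n\setminus0)$ under
$s\colon(U,U\setminus K)\to(\R^n,\R^n\setminus0)$. Outside $K$ we have
$|s|=3$ and $|b|\le1$. Hence, as a map of pairs, $s$ is homotopic to
$s-b=(1+\varphi\ell)g$, and so to $g$. Thus $\langle w_mt\rangle$ is the
degree of $g\colon\R^n\to\R^n$ modulo $2$, which is $1$.
\end{proof}

\section{Mappings with one-dimensional values}

We begin with the constant mapping whose value is a circle in $\R^3$. Its
fixed points are the points of that circle. When $x$ approaches the circle,
we move the circle out of the way in a normal direction. One direction
cannot be chosen continuously, but a set of at most three can.

That choice is supplied by the following lemma. It is essentially
Jezierski's example \cite{J}, and it also follows from Bott's theorem
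\cite{Bt} that the space $X$ in the proof is a $3$-sphere.

\begin{lem}\label{three}
There is a Hausdorff continuous mapping $J\colon\R^2\to\R^2$ without fixed
points such that each $J(z)$ consists of at most three points, all of norm
at most $2$, and $J(z)=\{0\}$ for $|z|\ge1$.
\end{lem}

\begin{proof}
Let $X$ be the space of non-empty subsets of $S^1$ with at most three
points, with the Hausdorff metric. The map
$(a_1,a_2,a_3)\mapsto\{a_1,a_2,a_3\}$ of $(S^1)^3$ to $X$ induces a
homomorphism $h\colon\Z^3\to\pi_1(X,\{1\})$. The elements $h(1,0,0)$,
$h(0,1,0)$, $h(0,0,1)$ and $h(1,1,0)$ are all represented by the loop
$a\mapsto\{a,1\}$. The class of this loop therefore equals its own square,
and $h$ is trivial.

In particular the loop $a\mapsto\{a\}$, which represents $h(1,1,1)$, extends
to a map $J_0\colon B^2\to X$. Put $J(z)=\{z-a\mid a\in J_0(z)\}$ for
$|z|\le1$, and $J(z)=\{0\}$ for $|z|\ge1$.
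\end{proof}

\begin{thm}\label{main}
For every $n\ge3$ there is a Borsuk continuous mapping $F\colon B^n\to B^n$
without fixed points, each value of which is a wedge of one, two or three
circles.
\end{thm}

\begin{proof}
Let $\Delta\subset\R^2$ be the closed disk of radius $3$ centered at the
origin. Identify $T=(\R/2\pi\Z)\times\Delta$ with a round solid torus in
$\R^3$. For $(\theta,a)\in T$ define a simple closed curve in $T$ by
\[ \gamma_{\theta,a}(\tau)=\Bigl(\theta+\tau,\ \frac{1+\cos\tau}2\,a\Bigr),
   \qquad\tau\in\R/2\pi\Z . \]
For $a\ne a'$ the curves $\gamma_{\theta,a}$ and $\gamma_{\theta,a'}$ meet
only at $\tau=\pi$. The image of $\gamma_{\theta,0}$ is the core circle $C$
of $T$, whatever $\theta$ is. With $J$ from Lemma~\ref{three}, put
\[ F(\theta,z)=\bigcup_{a\in J(z)}\gamma_{\theta,a}(\R/2\pi\Z)
   \quad\text{for }(\theta,z)\in T, \]
and $F(x)=C$ for $x\in\R^3\setminus T$. Each value is a wedge of at most
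three circles and lies in $T$.

The mapping $F$ equals $C$ outside the smaller solid torus $|z|\le1$. So it
suffices to check Borsuk continuity on $T$. If $z'$ is close to $z$, there
is a function $f\colon J(z)\to J(z')$ with small displacement. The formula
\[ \gamma_{\theta,a}(\tau)\longmapsto\gamma_{\theta',f(a)}(\tau) \]
defines a map $F(\theta,z)\to F(\theta',z')$, since at $\tau=\pi$ its right
side does not depend on $a$. By uniform continuity of $\gamma$, this map has
small displacement when $\theta'$ is close to $\theta$. A map in the other
direction is obtained in the same way.

A point outside $T$ does not belong to $C$. The set $F(\theta,z)$ meets the
disk $\{\theta\}\times\Delta$ in $\{\theta\}\times J(z)$, which does not
contain $(\theta,z)$. Hence $F$ has no fixed points.

For $n>3$ compose $F$ with the orthogonal projection of $\R^n$ onto $\R^3$.
A fixed point of the composition would lie in $\R^3$ and be fixed by $F$.
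Finally, restrict the mapping to a ball containing $T$.
\end{proof}

\begin{rem}\label{plane}
The bound $n\ge3$ is sharp. For $n=1$ the values are intervals and \cite{EM}
applies. For $n=2$ we recall the known argument (compare \cite{D,G}). Let
$F$ be a counterexample, extended by \eqref{ext}. A point $x$ lies in a
bounded component of $\R^2\setminus F(x)$ if and only if the map
$y\mapsto y-x$ of $F(x)$ to $\R^2\setminus0$ is essential. By Borsuk
continuity the set of such $x$ is open and closed. It is bounded, so it is
empty. Adding to each value its bounded complementary components now gives
an upper semicontinuous mapping with acyclic values and no fixed points.
This contradicts \cite{EM}.
\end{rem}

\section{Mappings with spherical values}

We start with round spheres, for which the class $t$ of
Section~\ref{classes} can be replaced by a submanifold.

\begin{thm}\label{round}
For $1\le k<n$ the following conditions are equivalent:
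\begin{itemize}
\item[(a)] there is a Borsuk continuous mapping $F\colon B^n\to B^n$ without
fixed points, each value of which is a point or a round $k$-sphere;
\item[(b)] $\R^n$ contains a closed smooth $(k+1)$-dimensional submanifold
of odd Euler characteristic.
\end{itemize}
\end{thm}

\begin{proof}
Put $m=k+1$.

(b)$\Rightarrow$(a). Let $P$ be such a submanifold. Then $m$ is even, and
$n\ge m+2$ by Proposition~\ref{codim2}. Adding a small disjoint $m$-sphere
increases $\chi(P)$ by $2$. An ambient connected sum with a small
$S^1\times S^{m-1}$ decreases it by $2$. So we may assume that $\chi(P)=1$.

Let $N$ be a closed tubular neighborhood of $P$ of radius $\varepsilon$.
Write its points as $p+\nu$, where $p\in P$, $\nu\perp T_pP$ and
$|\nu|\le\varepsilon$. Choose a tangent vector field $v$ on $P$ with
non-degenerate zeros and $|v|<1$, and put
\[ g(p+\nu)=v(p)+\nu . \]
The zeros of $g$ in $N$ are those of $v$, and they have the same indices. By
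the Poincar\'e--Hopf theorem, $g/|g|$ has total degree $\chi(P)=1$ on
$\partial N$.

Take a ball $B$ centered at the origin with $N\subset\Int B$, and put
$g(x)=x$ outside $\Int B$. The compact oriented manifold
$B\setminus\Int N$ is connected, since $P$ has codimension at least two. On
its boundary $g/|g|$ has total degree $1-1=0$. By Hopf's extension theorem,
$g$ extends over $B\setminus\Int N$ without zeros. Define
\[ F(x)=\begin{cases}
   S\bigl(x-g(x),\ 1-|\nu|/\varepsilon,\ T_pP\bigr),&x=p+\nu\in N,\\
   \{x-g(x)\},&x\notin N .
   \end{cases} \]
The radius vanishes on $\partial N$, so $F$ is Borsuk continuous. Its range
is bounded because $F(x)=\{0\}$ outside $B$.

There are no fixed points outside $N$, since $g\ne0$ there. If $x=p+\nu$
were a fixed point, then $g(x)$ would lie in $T_pP$ and have length
$1-|\nu|/\varepsilon$. The first condition gives $\nu=0$. The second then
gives $|v(p)|=1$, which is false.

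(a)$\Rightarrow$(b). Extend $F$ by \eqref{ext}. The center $c(x)$ and the
radius $r(x)$ of $F(x)$ are continuous on $\R^n$. On the open set $\{r>0\}$
we have $F(x)=S(c(x),r(x),V(x))$ with $V$ continuous. Put $g(x)=x-c(x)$, so
that $g(x)=x$ for $|x|\ge2$. The set $A=\{|g|\le r\}$ is compact, and $r>0$
on $A$ because $F$ has no fixed points.

Let $\xi$ and $\eta$ be the vector bundles over $\{r>0\}$ with fibers $V(x)$
and $V(x)^\perp$. Let $\sigma$ be the section of $\eta$ obtained by
projecting $g$. A point at which $\sigma=0$ and $|g|=r$ would be fixed.
Hence the compact set $Z=A\cap\sigma^{-1}(0)$ lies in the open set
$O=\{|g|<r\}$. It is the zero set of $\sigma|_O$, and it contains all zeros
of $g$.

Give $\eta|_O$ a smooth structure. Deform $\sigma|_O$ to a smooth section
transverse to zero, creating no zeros outside a compact neighborhood of $Z$.
The new zero set is a closed $m$-dimensional submanifold $P\subset O$ with
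normal bundle $\eta|_P$. It is Poincar\'e dual to the pullback
$t\in H_c^{n-m}(O)$ of the Thom class of $\eta$ under $\sigma$.

The Thom class of the trivial bundle $\xi\oplus\eta$ is the product of the
Thom classes of $\xi$ and $\eta$. So its pullback under $g$ is
$w_m(\xi)t\in H^n_c(O)$. Since $g$ has degree one,
$\langle w_m(\xi),[P]\rangle=1$. Both $\xi|_P$ and $TP$ become trivial after
adding $\eta|_P$, so they have the same Stiefel--Whitney classes. Therefore
$\chi(P)$ is odd.
\end{proof}

For general spheres we apply Wu's formulas directly to the class $t$. The
inverse of the total square is used as in the work of Massey and Peterson
\cite{MP}.

\begin{thm}\label{wild}
Let $1\le k<n$, and let $F\colon B^n\to B^n$ be a Borsuk continuous mapping,
each value of which is a point or a cohomology $k$-sphere. Then $F$ has a
fixed point in each of the following cases:
\begin{itemize}
\item[(a)] $k$ is even;
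\item[(b)] $k$ is odd and $n\le k+1+\mu\bigl(\frac{k+1}2\bigr)$;
\item[(c)] $n\le k+3$ and $(k,n)\ne(1,4)$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $F$ has no fixed points. We use the notation of
Section~\ref{classes} and the class $t$ of Proposition~\ref{t}. Define
$v=\sum v_i\in H^*(U)$ by $\Sq v=w$. By Lemma~\ref{product},
\begin{equation}\label{vt}
 \Sq(vt)=w\bar wt=t .
\end{equation}
Let $y\in H^{m-i}(U)$. Applying \eqref{wu} to $yvt$ we obtain
\begin{equation}\label{wu2}
 \langle yv_it\rangle=\langle(\Sq^iy)\,t\rangle .
\end{equation}
In particular $\langle yv_it\rangle=0$ if $i>m/2$. Since
$w_m=\sum_i\Sq^iv_{m-i}$, formula \eqref{wu2} gives
\[ 1=\langle w_mt\rangle=\sum_{i=0}^m\langle v_{m-i}v_it\rangle . \]
Every term with $i\ne m/2$ contains a factor $v_j$ with $j>m/2$, and so
vanishes. Thus $m$ is even and $v_{m/2}t\ne0$. This excludes case (a).

Let $\Theta_j$ be the component of degree $j$ of the operation $\Sq^{-1}$.
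By \eqref{vt}, $\Theta_{m/2}t=v_{m/2}t\ne0$. We have $0<q<n$, because
$H^0_c(U)=0$ and $m\ge2$. So $t$ is the coboundary of a class
$z\in\check H^{q-1}(S^n\setminus U)$, and $\Theta_{m/2}z\ne0$. By a theorem
of Kraines \cite{K}, $\Theta_j$ has excess $\mu(j)$; in particular it
annihilates all classes of degree less than $\mu(j)$. Therefore
\[ q\ge1+\mu(m/2). \]
This excludes case (b), and shows that $q\ge2$.

In case (c) we now have $q=2$. The class $t$ lifts to
$H^2(U,A;\mathcal O)$, where $A$ is the closure of the complement of a
sufficiently large compact polyhedron in $U$. The fiber of $BO(2)\to BO(1)$
is $K(\Z,2)$. Hence every element of $H^2(U,A;\mathcal O)$ is the relative
Euler class of a $2$-plane bundle over $U$ with orientation system
$\mathcal O$ and a nowhere zero section over $A$. Let $\zeta$ be such a
bundle for the lift of $t$. Extend the section over $U$, and make it smooth
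and transverse to zero without creating zeros in $A$. Its zero set is a
closed $m$-dimensional submanifold $P\subset U$ with normal bundle
$\zeta|_P$.

The class $t$ is the pullback of the Thom class of $\zeta$. So it is dual to
$P$, and $w(\zeta)t=\Sq t=\bar wt$. Multiplying by $w\,w(\zeta)^{-1}$ gives
$wt=w(\zeta)^{-1}t$. Since $w(\zeta)^{-1}$ restricts to $w(P)$,
\[ \langle w_m(P),[P]\rangle=\langle w_mt\rangle=1 . \]
Thus $P$ has odd Euler characteristic and codimension two. By
Proposition~\ref{codim2}, $(k,n)=(1,4)$. This excludes case (c).
\end{proof}

\begin{thm}
Let $1\le k<n$, and suppose that $k\le6$ or $n\le10$. A Borsuk continuous
mapping $F\colon B^n\to B^n$ without fixed points, whose values are points
or topological $k$-spheres, exists if and only if
\[ k=1,\ n\ge4,\qquad\text{or}\qquad k=3,\ n\ge7,
   \qquad\text{or}\qquad k=5,\ n\ge9 . \]
\end{thm}

\begin{proof}
In the listed cases such mappings exist by Proposition~\ref{examples} and
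Theorem~\ref{round}. In every other case allowed by the hypothesis, either
$k$ is even, or $n\le k+3$ and $(k,n)\ne(1,4)$. Then Theorem~\ref{wild}
gives a fixed point.
\end{proof}

\begin{rem}
Proposition~\ref{examples} and Theorem~\ref{round} also give counterexamples
for all odd $k\ge7$ and $n\ge\frac32(k+1)$. So the fixed point theorem for
points and $k$-spheres holds in all dimensions exactly when $k$ is even. For
odd $k\ge7$ we do not determine the least dimension of a counterexample. The
first pair left undecided is $(k,n)=(7,11)$.
\end{rem}

\end{document}
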